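\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Associativity from interchange]{Associativity from interchange in the nerves of omega-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner characterised the nerves of strict omega-categories as simplicial sets with wedge operations obeying face laws, unit laws and five further families of identities. We prove that two of the five families can be deleted and that a third, the associative law, is needed for edges only. What remains can be reduced to four independent laws for the dimension-preserving pasting operations. We also determine exactly which sets of instances of the five families characterise the nerves.
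\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Street's nerve \cite{Str} turns a strict $\omega$-category into a simplicial set, from which the $\omega$-category can be recovered once some extra structure is recorded. Verity \cite{V} records the thin simplices. Steiner \cite{S13} records partial binary operations called wedges. He proves that $\omega$-categories are equivalent to simplicial sets with wedges, subject to face and unit laws and to five families of identities introduced in \cite{S12}. The two descriptions are compared in \cite{S13b}. More recently Gepner and Heine \cite{GH} have described weak $\omega$-categories by presheaves on the orientals; there all morphisms between orientals are part of the data, so the question of which identities are needed does not arise. The only redundancy in Steiner's axioms known to us from the literature, \cite[Remark 6.2]{S12}, concerns the degeneracies and the simplicial identities, and it leaves the five families intact.

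We strengthen Steiner's theorem by removing hypotheses. Call the five families (C5)--(C9), after their numbers in \cite{S13}; thus (C7) is an associative law, and (C8) and (C9) are interchange laws. We prove that (C5) and (C6) can be omitted and that (C7) is needed only for edges. Further, the interchange laws for $m$-simplices, which are equalities in dimension $m+2$, can be replaced by equalities in dimension~$m$ together with a rule for degeneracies. This leaves four independent laws (Theorem~\ref{Tmain}), close in form to the cubical axioms of Al-Agl, Brown and Steiner \cite{ABS}. They also describe $n$-categories by simplices of dimension at most~$n$ (Theorem~\ref{Ttrunc}).

We also find exactly how much can be removed. An instance of an identity is obtained by fixing its dimension and indices, and is specified by a pair or triple of nonnegative integers called its type. A set of instances characterises the nerves if and only if it contains some instance of (C7) and cofinal sets of instances of (C8) and of (C9) (Theorem~\ref{Tclass}).

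Steiner's theorem is used, and is not reproved: the positive results come from deriving all of his identities from the smaller systems. Section~\ref{S2} states his theorem and Section~\ref{S3} introduces the four laws. Section~\ref{S4} develops a test for recognising wedges. We use it to derive (C5), (C6), (C8) and (C9) in Section~\ref{S5}, and (C7) in Section~\ref{S6}. Section~\ref{S7} compares instances of different types, Section~\ref{S8} contains the counterexamples, and Section~\ref{S9} assembles the theorems.

Two older ideas lie behind the derivations. One is folding, as in \cite{ABS} and \cite[Section 13]{S13}; a simplex will turn out to be a wedge exactly when a suitable fold of it is degenerate. The other is the observation of Eckmann and Hilton \cite{EH} that two unital operations which interchange are associative. Edges carry only one pasting operation, so their associativity has to be assumed. In every higher dimension each pasting operation has a neighbour, and associativity is forced.

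\section{Wedges and complicial identities}\label{S2}

We begin with the structures of \cite{S12,S13}. Throughout, $\omega$-categories are strict. Simplicial sets have faces $\d_i$ and degeneracies $\e_i$, and their elements of dimensions $1$ and $2$ are called edges and triangles.

\begin{definition}\label{Dwedge}
A \emph{wedge set} is a simplicial set $X$ with a \emph{wedge} $x\wedge_i y\in X_{m+1}$ whenever $x,y\in X_m$, $0\leq i<m$ and $\d_ix=\d_{i+1}y$, subject to the \emph{face laws}
$$\d_j(x\wedge_i y)=\begin{cases}
\d_jx\wedge_{i-1}\d_jy&(j<i),\\
y&(j=i),\\
x&(j=i+2),\\
\d_{j-1}x\wedge_i\d_{j-1}y&(j>i+2)
\end{cases}$$
and the \emph{unit laws}
$$\e_i\d_{i+1}x\wedge_ix=\e_ix,\qquad x\wedge_i\e_i\d_ix=\e_{i+1}x.$$
Morphisms of wedge sets are simplicial maps preserving wedges.
\end{definition}

These are axioms (1)--(4) of \cite[Definition 3.1]{S13}, in the form given in \cite[Definition 6.1]{S12}. They are assumed everywhere below.

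\begin{notation}
Following \cite{S07}, we call $x\vee_iy=\d_{i+1}(x\wedge_iy)$ a \emph{pasting}. The face and unit laws give
\begin{equation}\label{Eface}
\d_j(x\vee_i y)=\begin{cases}
\d_jx\vee_{i-1}\d_jy&(j<i),\\
\d_iy&(j=i),\\
\d_{i+1}x&(j=i+1),\\
\d_jx\vee_i\d_jy&(j>i+1),
\end{cases}
\end{equation}
\begin{equation}\label{Eunit}
\e_i\d_{i+1}x\vee_ix=x=x\vee_i\e_i\d_ix.
\end{equation}
We write $W_i$ for the image of $\wedge_i$. Thus $u\in W_i$ if and only if $u=\d_{i+2}u\wedge_i\d_iu$. Also $\d_jW_i\subset W_{i-1}$ for $j<i$, and $\d_jW_i\subset W_i$ for $j>i+2$.
\end{notation}

\begin{definition}\label{Dcomp}
The \emph{complicial identities} are the following conditions on a wedge set $X$. In each of them $x,y,z,w\in X_m$ and $0\leq i<m$.

(C5) If $A=b\wedge_i(y\wedge_iz)$ then $A=(\d_{i+2}b\wedge_iy)\wedge_{i+1}\d_{i+1}A$.

(C6) If $A=(x\wedge_iy)\wedge_{i+1}c$ then $A=\d_{i+2}A\wedge_i(y\wedge_i\d_ic)$.

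(C7) If $\d_ix=\d_{i+1}y$ and $\d_iy=\d_{i+1}z$ then
$$[x\wedge_i(y\vee_iz)]\wedge_i(y\wedge_iz)=(x\wedge_iy)\wedge_{i+1}[(x\vee_iy)\wedge_iz].$$

(C8) If $i\leq m-2$, if
\begin{equation}\label{EH8}
\d_{i+1}x=\d_{i+2}y,\quad \d_iy=\d_{i+1}z,\quad \d_{i+1}w=\d_ix\vee_i\d_{i+2}z,
\end{equation}
and if $A=(x\wedge_{i+1}y)\vee_{i+1}(y\wedge_iz)$, then
$$A\wedge_i(w\wedge_{i+1}\d_iA)=(\d_{i+3}A\wedge_iw)\wedge_{i+2}A.$$

(C9) If $i+2\leq k<m$ and
\begin{equation}\label{EH9}
\d_ix=\d_{i+1}y,\quad\d_iz=\d_{i+1}w,\quad\d_kx=\d_{k+1}z,\quad\d_ky=\d_{k+1}w,
\end{equation}
then
$$(x\wedge_iy)\wedge_{k+1}(z\wedge_iw)=(x\wedge_kz)\wedge_i(y\wedge_kw).$$
\end{definition}

\begin{remark}\label{Rmember}
The face laws show that all these expressions are defined. They also show that (C5) is equivalent to $A\in W_{i+1}$, that (C6) is equivalent to $A\in W_i$, that (C8) holds exactly when its left side is in $W_{i+2}$, and that (C9) holds exactly when its right side is in $W_{k+1}$.
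\end{remark}

The nerve $NC$ of an $\omega$-category $C$ has $m$-simplices $\Hom(\Or_m,C)$, where $\Or_m$ is the $m$th oriental. It is a wedge set under the operations of \cite[Notation 7.3]{S13}.

\begin{theorem}[{\cite[Theorem 13.3]{S13}}]\label{TSteiner}
The functor $N$ is an equivalence from the category of $\omega$-categories to the category of wedge sets satisfying \textup{(C5)--(C9)}.
\end{theorem}

\begin{definition}
An \emph{instance} of a complicial identity is the condition obtained by fixing $m$ and $i$, and also $k$ in the case of (C9). Its \emph{type} is $(i,m-i-1)$ for (C5)--(C7), it is $(i,m-i-2)$ for (C8), and it is $(i,k-i-2,m-k-1)$ for (C9). Types are ordered coordinatewise.
\end{definition}

\begin{notation}
For $r,s\geq0$ the \emph{shift} $X^{r,s}$ of a wedge set $X$ is its iterated d\'ecalage: the $m$-simplices are the members of $X_{r+m+s}$, and the operations with index $i$ are $\d_{r+i}$, $\e_{r+i}$ and $\wedge_{r+i}$. The \emph{dual} of $X$ has the same simplices as $X$, and its operations with index $i$ on $m$-simplices are $\d_{m-i}$, $\e_{m-i}$ and $(x,y)\mapsto y\wedge_{m-1-i}x$.
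\end{notation}

Shifts and duals are wedge sets. An instance for $X^{r,s}$ is the instance for $X$ obtained by adding $r$ and $s$ to the first and last coordinates of the type. Duality reverses types, exchanges (C5) with (C6), and preserves each of (C7), (C8) and (C9).

\section{The pasting laws}\label{S3}

We now state the four laws and check that they follow from (C8), (C9) and the lowest instance of (C7).

\begin{definition}\label{Dpast}
The \emph{pasting laws} are the following conditions on a wedge set.

(P1) If $x,y,z$ are edges with $\d_0x=\d_1y$ and $\d_0y=\d_1z$ then
$$[x\wedge_0(y\vee_0z)]\vee_0(y\wedge_0z)=(x\vee_0y)\wedge_0z.$$

(P2) If $x\vee_iy$ is defined then
$$\e_j(x\vee_iy)=\begin{cases}\e_jx\vee_{i+1}\e_jy&(j<i),\\ \e_jx\vee_i\e_jy&(j>i+1).\end{cases}$$

(P3) If \eqref{EH8} holds then
$$(x\vee_{i+1}y)\vee_i(w\vee_{i+1}z')=(x'\vee_iw)\vee_{i+1}(y\vee_iz),$$
where $z'=(\d_ix\wedge_i\d_iy)\vee_iz$ and $x'=x\vee_{i+1}(\d_{i+2}y\wedge_i\d_{i+2}z)$.

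(P4) If $k\geq i+2$ and \eqref{EH9} holds then
$$(x\vee_iy)\vee_k(z\vee_iw)=(x\vee_kz)\vee_i(y\vee_kw).$$
\end{definition}

Each of (P2), (P3) and (P4) passes to shifts and duals. The terms in (P3) come from the faces of the element $A$ in (C8), which by \eqref{Eface} are
\begin{equation}\label{EA}
\d_iA=z',\quad\d_{i+1}A=y\vee_iz,\quad\d_{i+2}A=x\vee_{i+1}y,\quad\d_{i+3}A=x'.
\end{equation}

\begin{notation}
Let $\cA\subset X_3$ be the set of elements $(x\wedge_1y)\vee_1(y\wedge_0z)$ with $x,y,z$ triangles. Taking $x=\e_1\d_2y$ gives $y\wedge_0z$, and taking $z=\e_0\d_0y$ gives $x\wedge_1y$. Hence $\cA$ contains the $3$-simplices of $W_0$ and of $W_1$.
\end{notation}

\begin{proposition}\label{PA}
Suppose that \textup{(C8)} holds. If $A\in\cA$ and $w$ is a triangle with $\d_1w=\d_2\d_0A$, then
\begin{equation}\label{Ealpha}
(\d_3A\wedge_0w)\vee_2A=\d_2A\wedge_0(w\vee_1\d_0A).
\end{equation}
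Moreover $W_0\vee_2\cA\subset W_0$ and $\cA\vee_0W_1\subset W_1$, whenever the pastings are defined.
\end{proposition}

\begin{proof}
By \eqref{EA}, the hypothesis on $w$ is the last condition in \eqref{EH8}. Applying $\d_3$ to (C8) gives \eqref{Ealpha}, and applying $\d_1$ gives $A\vee_0(w\wedge_1\d_0A)\in W_1$. Every pasting in the two inclusions has one of these forms.
\end{proof}

\begin{proposition}\label{PCtoP}
In a wedge set, \textup{(C7)} for edges implies \textup{(P1)}, \textup{(C8)} implies \textup{(P3)}, and \textup{(C9)} implies \textup{(P4)}. Together, \textup{(C8)} and \textup{(C9)} imply \textup{(P2)}.
\end{proposition}

\begin{proof}
For the first three statements apply $\d_1$, $\d_{i+1}\d_{i+3}$ and $\d_{i+1}\d_{k+2}$ respectively.

By duality it is enough to prove (P2) for $j\geq i+2$, and we use induction on $j$. When $j=i+2$ we may shift so that $i=0$ and $x,y$ are triangles. The elements $\e_2x$ and $\e_2y$ are in $W_1$ by a unit law, so $\e_2x\vee_0\e_2y\in W_1$ by Proposition~\ref{PA}. This element has the same faces $\d_1$ and $\d_3$ as $\e_2(x\vee_0y)\in W_1$, so the two are equal.

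When $j=k+1$ with $k\geq i+2$, take $z=\e_k\d_kx$ and $w=\e_k\d_ky$ in (C9) and apply $\d_{i+1}$. The outcome is
$$(x\vee_iy)\wedge_k(z\vee_iw)=\e_jx\vee_i\e_jy.$$
By induction $z\vee_iw=\e_k\d_k(x\vee_iy)$, so the left side is $\e_j(x\vee_iy)$.
\end{proof}

\section{Folding}\label{S4}

To recover identities for wedges from laws for pastings, we need to recognise wedges by means of pastings. The tools are two special cases of (P3) for triangles. Putting $x=\e_1\d_2y$ and using the unit laws gives
\begin{equation}\label{Eleft}
y\vee_0(w\vee_1z)=[(\d_2y\wedge_0\d_2z)\vee_0w]\vee_1(y\vee_0z)
\end{equation}
for $\d_0y=\d_1z$ and $\d_1w=\d_2z$. Putting $z=\e_0\d_0y$ gives
\begin{equation}\label{Eright}
(x\vee_1y)\vee_0[w\vee_1(\d_0x\wedge_0\d_0y)]=(x\vee_0w)\vee_1y
\end{equation}
for $\d_1x=\d_2y$ and $\d_1w=\d_0x$.

\begin{notation}
For $u\in X_m$ and $0\leq i\leq m-2$ put
$$F_iu=u\vee_i\e_{i+1}\d_iu,\qquad G_iu=\e_i\d_{i+2}u\vee_{i+1}u.$$
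Duality exchanges the two kinds of operation. For $l<i$ we have $\d_lF_i=F_{i-1}\d_l$ and $\d_lG_i=G_{i-1}\d_l$.
\end{notation}

The operation $G_i$ is the operation $\phi_{i+1,1}$ of \cite{S13}. Proposition~13.1 of that paper inverts it by using (C5) and (C6), which are not available to us.

\begin{proposition}\label{Punfold}
Suppose that \textup{(P3)} holds. If $u$ is a triangle with $\d_2u=f$ and $\d_0u=g$, then
$$u=(f\wedge_0g)\vee_1F_0u=G_0u\vee_0(f\wedge_0g).$$
In any dimension, $u$ is determined by $\d_iu$, $\d_{i+2}u$ and either one of $F_iu$ and $G_iu$.
\end{proposition}

\begin{proof}
The first equality is \eqref{Eleft} with $(y,z,w)=(u,\e_1g,\e_0g)$, and the second is its dual. The last statement follows by shifting.
\end{proof}

\begin{proposition}\label{PFG}
Suppose that \textup{(P3)} holds. Let $f,g$ be edges with $\d_0f=\d_1g$, let $u=f\wedge_0g$, and let $h=f\vee_0g$. Then $F_0u=\e_1h$ if and only if $G_0u=\e_0h$.
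\end{proposition}

\begin{proof}
By duality one implication suffices. Suppose that $F_0u=\e_1h$, and put $e=G_0u$; this triangle has the same faces as $\e_0h$. Proposition~\ref{Punfold} and \eqref{Eleft} with $(y,z,w)=(e,\e_1h,u)$ give
$$u=e\vee_0u=u\vee_1F_0e.$$
Now \eqref{Eright} with $(x,y,w)=(u,F_0e,\e_1g)$ gives
$$F_0u=(u\vee_1F_0e)\vee_0\e_1g=F_0u\vee_1F_0e=\e_1h\vee_1F_0e=F_0e.$$
Hence $F_0e=\e_1h=F_0\e_0h$, and $e=\e_0h$ by Proposition~\ref{Punfold}.
\end{proof}

\begin{definition}
A wedge set is \emph{regular} if it satisfies (P2)--(P4) and if $F_0(f\wedge_0g)=\e_1(f\vee_0g)$ for all edges $f,g$ with $\d_0f=\d_1g$.
\end{definition}

The last condition is the case of (P1) in which $z$ is degenerate. Every wedge set satisfying the pasting laws is therefore regular.

\begin{proposition}\label{Pshift}
Duals and shifts of regular wedge sets are regular.
\end{proposition}

\begin{proof}
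Proposition~\ref{PFG} deals with duals, so it is enough to treat $X^{1,0}$ for $X$ regular. Let $x,y$ be triangles of $X$ with $\d_1x=\d_2y$, and put
$$t=x\vee_1y,\qquad e=\e_1x\vee_2(x\wedge_1y).$$
By Proposition~\ref{PFG} for $X^{1,0}$, we have to show that $e=\e_1t$.

Apply \eqref{Eright} in $X^{1,0}$ to the triple $(\e_0x,\e_0y,\e_1x)$. Since $\e_0x\vee_1\e_1x=\e_0x$, the result in the notation of $X$ is
$$(\e_0x\vee_2\e_0y)\vee_1e=\e_0x\vee_2\e_0y.$$
By (P2) this says that $\e_0t\vee_1e=\e_0t$. We have $\d_2e=t=\d_2\e_1t$, so $G_0e=\e_0t=G_0\e_1t$. Since $X$ is regular we also have
$$\d_0e=G_0(\d_0x\wedge_0\d_0y)=\e_0(\d_0x\vee_0\d_0y)=\d_0\e_1t.$$
Proposition~\ref{Punfold} now gives $e=\e_1t$.
\end{proof}

\begin{proposition}\label{Ptest}
In a regular wedge set
$$u\in W_i\iff F_iu\in\im\e_{i+1}\iff G_iu\in\im\e_i.$$
When these conditions hold, $F_iu=\e_{i+1}\d_{i+1}u$ and $G_iu=\e_i\d_{i+1}u$.
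\end{proposition}

\begin{proof}
By Proposition~\ref{Pshift} we need only consider $F_0u$ for a triangle $u$. Put $f=\d_2u$ and $g=\d_0u$. If $u\in W_0$ then $F_0u=\e_1\d_1u$ by regularity. If $F_0u\in\im\e_1$ then
$$F_0u=\e_1\d_2F_0u=\e_1(f\vee_0g)=F_0(f\wedge_0g),$$
so $u=f\wedge_0g$ by Proposition~\ref{Punfold}.
\end{proof}

\begin{proposition}\label{Pclosed}
In a regular wedge set
\begin{align*}
&\e_jW_i\subset W_i\quad(j\geq i+2),\qquad \e_jW_i\subset W_{i+1}\quad(j\leq i),\\
&W_i\vee_kW_i\subset W_i\quad(k\geq i+3).
\end{align*}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{Ptest}. For $u\in W_i$ and $j\geq i+2$, (P2) gives
$$F_i\e_ju=\e_ju\vee_i\e_j\e_{i+1}\d_iu=\e_jF_iu=\e_{i+1}\e_{j-1}\d_{i+1}u.$$
This proves the first inclusion, and the second is dual. For $u,u'\in W_i$ and $k\geq i+3$, using (P2), (P4) and (P2) in turn gives
\begin{align*}
F_i(u\vee_ku')&=(u\vee_ku')\vee_i(\e_{i+1}\d_iu\vee_k\e_{i+1}\d_iu')\\
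&=F_iu\vee_kF_iu'=\e_{i+1}(\d_{i+1}u\vee_{k-1}\d_{i+1}u').\qedhere
\end{align*}
\end{proof}

\section{Interchange for wedges}\label{S5}

We can now derive every complicial identity except (C7) in a regular wedge set. The identities are used in the forms given in Remark~\ref{Rmember}.

\begin{proposition}\label{PC9}
A regular wedge set satisfies \textup{(C9)}.
\end{proposition}

\begin{proof}
Let $Q=(x\wedge_kz)\wedge_i(y\wedge_kw)$ and let $j=k+1$, so that $j\geq i+3$. By Proposition~\ref{Pclosed}, both $F_jQ=Q\vee_j\e_{j+1}\d_jQ$ and $\e_{j+1}\d_{j+1}Q$ lie in $W_i$. For $l=i$ and for $l=i+2$ we have $\d_lQ\in W_k$, hence
$$\d_lF_jQ=F_k\d_lQ=\e_j\d_j\d_lQ=\d_l\e_{j+1}\d_{j+1}Q.$$
These two faces determine a member of $W_i$, so $F_jQ=\e_{j+1}\d_{j+1}Q$. By Proposition~\ref{Ptest}, $Q\in W_{k+1}$.
\end{proof}

\begin{proposition}\label{PC8}
A regular wedge set satisfies \textup{(C8)}.
\end{proposition}

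\begin{proof}
After shifting, we may assume that $i=0$ and that $x,y,z,w$ are triangles. Let $A$ be as in (C8), and put
$$t=\d_0x\wedge_0\d_0y,\quad z'=t\vee_0z=\d_0A,\quad v=w\wedge_1z',\quad P=A\wedge_0v.$$
Our goal is $P\in W_2$.

The first step is to show that $\d_1P\in W_1$. The $3$-simplices
$$\bar x=x\wedge_1y,\quad\bar y=\e_2y,\quad\bar z=\e_2z,\quad\bar w=v$$
satisfy \eqref{EH8} with $i=0$, and we evaluate (P3) for them. We have $\e_2t\in W_0$ by Proposition~\ref{Pclosed}, so $\d_0\bar x\wedge_0\d_0\bar y=t\wedge_0\e_1\d_0t=\e_2t$. With (P2), it follows that
$$\bar z'=\e_2z',\qquad \bar x'=(x\wedge_1y)\vee_1(y\wedge_0z)=A.$$
The left side of (P3) is therefore
$$F_1(x\wedge_1y)\vee_0F_1v=\e_2(x\vee_1y)\vee_0\e_2(w\vee_1z'),$$
which is in $\im\e_2$ by (P2). The right side is
$$(A\vee_0v)\vee_1\e_2(y\vee_0z)=F_1\d_1P,$$
because $\d_1\d_1P=\d_1A=y\vee_0z$. Proposition~\ref{Ptest} gives $\d_1P\in W_1$.

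For the second step put $H=G_2P=\e_2\d_4P\vee_3P$ and $u=\d_2H$. By Proposition~\ref{Pclosed}, $H\in W_0$. Since $\d_0P$ and $\d_1P$ are in $W_1$, the faces $\d_0H=G_1\d_0P$ and $\d_1H=G_1\d_1P$ are in $\im\e_1$. In particular $\d_0H=\e_1\d_1\d_0H=\e_1\d_0u$, so
$$H=u\wedge_0\e_1\d_0u,\qquad F_0u=\d_1H\in\im\e_1.$$
Thus $u\in W_0$. Then $\e_2u\in W_0$, so $\e_2u=u\wedge_0\e_1\d_0u=G_2P$, and $P\in W_2$ by Proposition~\ref{Ptest}.
\end{proof}

\begin{proposition}\label{PC5}
A regular wedge set satisfies \textup{(C5)} and \textup{(C6)}.
\end{proposition}

\begin{proof}
By duality and shifting it is enough to show that $A=b\wedge_0t$ is in $W_1$ when $b$ and $t$ are triangles with $t\in W_0$. Proposition~\ref{Pclosed} gives $\e_0t\in W_1$, so $\e_0t=w\wedge_1t$ with $w=\e_0\d_2t$. Since $A\in\cA$ and $\d_0A=t$, a unit law and (C8) give
$$\e_1A=A\wedge_0\e_0t=A\wedge_0(w\wedge_1\d_0A)\in W_2.$$
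Hence $A=\d_1\e_1A\in W_1$.
\end{proof}

\section{Associativity}\label{S6}

It remains to obtain (C7). The main point is that (P1) passes from edges to triangles.

\begin{proposition}\label{PP1}
In a regular wedge set the following are equivalent: \textup{(P1)} holds; \textup{(C7)} holds for edges; the left side of \textup{(P1)} always lies in $W_0$.
\end{proposition}

\begin{proof}
Let $P$ be the left side of (C7) for edges $x,y,z$. Then $\d_1P$ is the left side of (P1), and its faces $\d_2$ and $\d_0$ are $x\vee_0y$ and $z$. By (C5), $P=(x\wedge_0y)\wedge_1\d_1P$. Each of the three conditions therefore says that $\d_1P=(x\vee_0y)\wedge_0z$.
\end{proof}

\begin{proposition}\label{Pstep}
If $X$ satisfies the pasting laws then so does $X^{0,1}$.
\end{proposition}

\begin{proof}
Let $x,y,z$ be triangles of $X$ with $\d_0x=\d_1y$ and $\d_0y=\d_1z$, and put
$$p=x\wedge_0(y\vee_0z),\qquad q=y\wedge_0z.$$
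By Propositions \ref{Pshift} and \ref{PP1} we have to show that $p\vee_0q\in W_0$. The identities of Section~\ref{S5} are available, and so is (C7) for edges.

Suppose first that $y\in W_0$. Write $e_1,e_2,e_3$ for $\d_2x,\d_2y,\d_2z$, and put
$$R=(x\wedge_0y)\wedge_1[(x\vee_0y)\wedge_0z],\qquad A=\d_2R.$$
By (C5) we have $x\wedge_0y=(e_1\wedge_0e_2)\wedge_1(x\vee_0y)$, so $A\in\cA$. Applying $\d_2$ to (C7) for $e_1,e_2,e_3$ gives
$$\d_3A=(e_1\wedge_0e_2)\vee_1[(e_1\vee_0e_2)\wedge_0e_3]=e_1\wedge_0(e_2\vee_0e_3)\in W_0.$$
Hence $A=\e_2\d_3A\vee_2A\in W_0$ by Propositions \ref{Pclosed} and \ref{PA}. Since $\d_2A=x$ and $\d_0A=y\vee_0z$, this means that $A=p$. Now (C6) gives $R=p\wedge_0q$, so
$$p\vee_0q=\d_1R=(x\vee_0y)\wedge_0z\in W_0.$$

For general $y$ we factorise $p$ and $q$. Put $y_0=\d_2y\wedge_0\d_0y$ and $c=F_0y$, so that $y=y_0\vee_1c$ by Proposition~\ref{Punfold}. Put
\begin{align*}
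q''&=y_0\wedge_1c,& q'&=y_0\wedge_0z,\\
p''&=x\wedge_0c,& p'&=\d_3p''\wedge_0(y_0\vee_0z).
\end{align*}
Both $p''$ and $q''$ are in $\cA$. We have $\d_3q''=y_0$, $\d_2q''=y$ and $\d_0q''=\e_1\d_1z$, so \eqref{Ealpha} gives
$$q'\vee_2q''=y\wedge_0(z\vee_1\e_1\d_1z)=q.$$
Applying $\d_1$ to this yields $(y_0\vee_0z)\vee_1c=y\vee_0z$. A second use of \eqref{Ealpha} then gives
$$p'\vee_2p''=x\wedge_0[(y_0\vee_0z)\vee_1c]=p.$$
Since $\d_0p'=y_0\vee_0z=\d_1q'$ and $\d_0p''=c=\d_1q''$, we may apply (P4):
$$p\vee_0q=(p'\vee_0q')\vee_2(p''\vee_0q'').$$
The first factor is in $W_0$ by the special case, applied to $\d_3p''$, $y_0$ and $z$. The second factor is in $W_1$ by Proposition~\ref{PA}, and hence in $\cA$. The same proposition now shows that $p\vee_0q\in W_0$.
\end{proof}

\begin{proposition}\label{Pall}
A wedge set satisfying the pasting laws satisfies all the complicial identities.
\end{proposition}

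\begin{proof}
Only (C7) is left. Since (C7) for edges is self-dual, Propositions \ref{Pshift} and \ref{PP1} show that the pasting laws pass to duals. By Proposition~\ref{Pstep} they therefore pass from $X$ to both $X^{0,1}$ and $X^{1,0}$, and so to every $X^{r,s}$. Finally, (C7) for the edges of $X^{r,s}$ is the instance of type $(r,s)$ for $X$.
\end{proof}

\section{Implications between instances}\label{S7}

We turn to arbitrary sets of instances. An instance can be deduced from one of larger type by lifting its variables and then taking a face.

\begin{proposition}\label{Pmono}
In a wedge set, an instance of \textup{(C7)}, \textup{(C8)} or \textup{(C9)} implies every instance of the same identity with smaller type.
\end{proposition}

\begin{proof}
It is enough to lower one coordinate by $1$, and by duality we may ignore the last coordinate. After shifting, we may assume that the instance to be proved has $i=0$.

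Consider the first coordinate. The map $\d_0\colon X^{1,0}\to X$ is a morphism of wedge sets. It therefore suffices to lift the variables along $\d_0$ to elements satisfying the same hypotheses in $X^{1,0}$. The face laws show that the following choices do so:
\begin{align*}
\text{(C7):}\quad&\bigl(\e_0x,\ x\wedge_0y,\ (x\vee_0y)\wedge_0z\bigr),\\
\text{(C8):}\quad&\bigl(\e_0x,\ \e_0y,\ y\wedge_0z,\ [x\vee_1(\d_2y\wedge_0\d_2z)]\wedge_0w\bigr),\\
\text{(C9):}\quad&\bigl(\e_0x,\ x\wedge_0y,\ \e_0z,\ z\wedge_0w\bigr).
\end{align*}

Consider the middle coordinate for (C9). If $(x,y,z,w)$ satisfies \eqref{EH9} with indices $0$ and $k$, then
$$(x\wedge_0y,\ \e_1y,\ z\wedge_0w,\ \e_1w)$$
satisfies it with indices $0$ and $k+1$. The faces $\d_2$ of the new variables are the old ones, so applying $\d_3$ to (C9) for the new variables gives (C9) for $x,y,z,w$.
\end{proof}

\section{Coskeletal examples}\label{S8}

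The examples in this section show that no further reductions are possible. Each is specified up to some dimension and then extended coskeletally.

\begin{definition}
For $n\geq1$, an \emph{$n$-truncated wedge set} $T$ is an $n$-truncated simplicial set with wedges of simplices of dimension less than $n$, as in Definition~\ref{Dwedge}, and with pastings $x\vee_iy\in T_n$ for $x,y\in T_n$, $0\leq i<n$ and $\d_ix=\d_{i+1}y$, satisfying \eqref{Eface} and \eqref{Eunit}. Morphisms preserve all this structure.
\end{definition}

A wedge set $X$ has an $n$-truncation $\tr X$. In the other direction, let $\cosk T$ be the coskeleton of $T$. Its $m$-simplices are the compatible families of simplices of $T$ indexed by the non-empty subsets of $\{0,\ldots,m\}$ with at most $n+1$ elements.

\begin{proposition}\label{Pcosk}
There is a unique wedge set structure on $\cosk T$ with truncation $T$, and
$$\Hom(X,\cosk T)\cong\Hom(\tr X,T)$$
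for every wedge set $X$. Each of \textup{(P2)}, \textup{(P3)} and \textup{(P4)} holds in $\cosk T$ provided that it holds in the cases where its two sides have dimension at most $n$.
\end{proposition}

\begin{proof}
In any wedge set, the face of $x\wedge_iy$ spanned by a set of vertices $\sigma$ is determined as follows. If $\sigma$ omits $i+2$ or $i$, it is a face of $x$ or of $y$. Otherwise let $x_\sigma$ and $y_\sigma$ be the faces spanned by $\sigma\cup\{i+1\}$ with $i+2$ and $i$ respectively removed, and let $p$ be the number of elements of $\sigma$ below $i$. The face is $x_\sigma\wedge_py_\sigma$ if $i+1\in\sigma$, and it is $x_\sigma\vee_py_\sigma$ if not.

Take these formulae as the definition of wedges in $\cosk T$. The face laws in $T$ make the family compatible, and the axioms hold componentwise. The formulae also give uniqueness, and they show that the simplicial map $X\to\cosk T$ extending a morphism $\tr X\to T$ preserves wedges.

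For the last statement, delete one vertex from both sides of a law. By \eqref{Eface}, the two results coincide if the vertex is $i$, $i+1$ or $i+2$ in (P3), if it is $i$, $i+1$, $k$ or $k+1$ in (P4), or if it is one of the four vertices arising from $i$, $i+1$ and $j$ in (P2). Deleting any other vertex gives a case of the same law in one dimension less. Simplices of dimension greater than $n$ are determined by their faces, so induction on dimension applies.
\end{proof}

\begin{example}\label{Emagma}
Let $M$ be a set with a unital binary operation. It is a $1$-truncated wedge set with one vertex; call the coskeleton $E(M)$. A simplex $u$ is an arbitrary family of labels $u[p,q]\in M$ for $p<q$, and
$$u\in W_i\iff u[i,i+2]=u[i,i+1]\,u[i+1,i+2].$$
In each membership condition of Remark~\ref{Rmember}, the three vertices concerned lie in a face which is given as the appropriate wedge. These faces are $y\wedge_iz$, $x\wedge_iy$, $w\wedge_{i+1}\d_iA$ and $y\wedge_kw$. Thus $E(M)$ always satisfies (C5), (C6), (C8) and (C9). As in Proposition~\ref{PP1}, (C7) then says that the face $\d_{i+1}$ of its left side is in $W_i$, and this is associativity in $M$. If $M$ is not associative then (P1) fails.
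\end{example}

\begin{notation}\label{Ntwist}
Let $E=E(\Z)$, using addition, and let $E_0\subset E$ consist of the simplices with $u[p,r]=u[p,q]+u[q,r]$ for all $p<q<r$. Both are wedge sets satisfying all the complicial identities. Let $B$ be $E$ or $E_0$, let $n\geq2$, and let $\theta_0,\ldots,\theta_n$ be automorphisms of an abelian group $V$.

Define an $n$-truncated wedge set $T$ lying over $\tr B$ by $T_m=B_m$ for $m<n$ and $T_n=B_n\times V$. Write $\lambda\colon T_n\to V$ for the projection. Degeneracies and wedges in $T_n$ have $\lambda=0$, and pastings have
$$\lambda(x\vee_iy)=\theta_{i+1}^{\,y[i,i+1]}\lambda(x)+\theta_i^{-x[i,i+1]}\lambda(y).$$
This satisfies \eqref{Eunit} because degenerate edges have label $0$. Put $Y=\cosk T$.
\end{notation}

\begin{proposition}\label{Ptwist}
The wedge set $Y$ satisfies \textup{(P2)}, \textup{(C5)} and \textup{(C6)}. It also satisfies

\textup{(a)} \textup{(C7)}, if $\theta_i$ commutes with $\theta_{i+1}$ for every $i$;

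\textup{(b)} the instance of \textup{(C8)} of type $\tau$, if whenever $(0,0)\leq(i,n-i-2)\leq\tau$ either $\theta_i=\theta_{i+1}=\theta_{i+2}=1$, or $B=E_0$ and these three automorphisms commute;

\textup{(c)} the instance of \textup{(C9)} of type $\tau$, if $\theta_i$ and $\theta_{i+1}$ commute with $\theta_k$ and $\theta_{k+1}$ whenever $(0,0,0)\leq(i,k-i-2,n-k-1)\leq\tau$.
\end{proposition}

\begin{proof}
The two sides of each identity have the same edge labels, so we need only compare $\lambda$ on their $n$-dimensional faces. For (P2) it is enough to look at dimension $n$, where both values are $0$.

Call a vertex in a complicial identity \emph{active} if it appears in the following table.
$$\begin{array}{c|c|c}
&\text{first kind}&\text{second kind}\\ \hline
\text{(C5)}&i,\ i+1,\ i+3&i+2\\
\text{(C6)}&i,\ i+2,\ i+3&i+1\\
\text{(C7)}&i,\ i+3&i+1,\ i+2\\
\text{(C8)}&i,\ i+2,\ i+4&i+1,\ i+3\\
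\text{(C9)}&i,\ i+2,\ k+1,\ k+3&i+1,\ k+2
\end{array}$$
Deleting an inactive vertex gives a case of the same identity with smaller type. We may therefore assume that the face under consideration omits only active vertices. If it omits one of the first kind, the two sides agree by the face laws. If it omits a proper subset of those of the second kind and nothing else, each side is a wedge or an iterated pasting of wedges, so $\lambda=0$ on both. There remains the face omitting precisely the vertices of the second kind. For this face we must verify the following equalities between $n$-simplices.

For (C5) and (C6) they are
$$b=(\d_{i+2}b\wedge_iy)\vee_{i+1}[b\vee_i(y\wedge_iz)],\quad
c=[(x\wedge_iy)\vee_{i+1}c]\vee_i(y\wedge_i\d_ic).$$
On each right side $\lambda(b)$ or $\lambda(c)$ is multiplied by $\theta_{i+1}^{\,y[i,i+1]}$ and by its inverse, so both hold.

For (C7) the equality is $x\vee_i(y\vee_iz)=(x\vee_iy)\vee_iz$. The coefficients of $\lambda(x)$ agree, as do those of $\lambda(z)$. The coefficients of $\lambda(y)$ are the products of $\theta_i^{-x[i,i+1]}$ and $\theta_{i+1}^{\,z[i,i+1]}$ in the two orders. This proves (a).

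For (C8) the equality is (P3). Write $\alpha,\beta,\gamma$ for $\theta_i,\theta_{i+1},\theta_{i+2}$, and write $u_{pq}$ for $u[i+p,i+q]$. By \eqref{EH8} we have $y_{01}=x_{02}$, $y_{12}=z_{02}$ and $w_{02}=x_{12}+z_{01}$. The coefficients are
\begin{equation}\label{Ecoeff}
\begin{array}{c|c|c}
&\text{left side}&\text{right side}\\ \hline
\lambda(x)&\beta^{w_{01}}\gamma^{z_{02}}&\gamma^{z_{12}}\beta^{w_{01}}\gamma^{z_{01}}\\
\lambda(y)&\beta^{w_{01}-x_{12}}&\beta^{z_{01}-w_{12}}\\
\lambda(z)&\alpha^{-x_{01}}\beta^{-w_{12}}\alpha^{-x_{12}}&\beta^{-w_{12}}\alpha^{-x_{02}}\\
\lambda(w)&\alpha^{-x_{01}}\gamma^{z_{12}}&\gamma^{z_{12}}\alpha^{-x_{01}}
\end{array}
\end{equation}
and the columns agree under either hypothesis of (b).

For (C9) the equality is (P4). A pasting $\vee_k$ does not change the label of the edge $[i,i+1]$, and a pasting $\vee_i$ does not change that of $[k,k+1]$. Each variable is therefore multiplied by one power of $\theta_i$ or $\theta_{i+1}$ and by one power of $\theta_k$ or $\theta_{k+1}$, with the same two factors occurring on the two sides in opposite orders. This proves (c).
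\end{proof}

\begin{example}\label{E8}
Given $d\geq0$, take $B=E$, $V=\Z$ and $n=2d+4$. Let $\theta_{d+2}=-1$ and let the other automorphisms be trivial. If $d+2$ is one of $i,i+1,i+2$ then $(i,n-i-2)\geq(d,d)$. Hence $Y$ satisfies (P2) and every instance of every complicial identity, except possibly for instances of (C8) of type at least $(d,d)$.

However, (P3) fails. Take $i=d+1$, and take $n$-simplices whose edge labels and values of $\lambda$ all vanish apart from $w[i,i+1]=1$ and $\lambda(y)=1$. Then \eqref{EH8} holds, and by \eqref{Ecoeff} the two sides have $\lambda=-1$ and $\lambda=1$.
\end{example}

\begin{example}\label{E9}
Given $d\geq0$, take $B=E_0$, $V=\Z^2$ and $n=3d+5$. Let $\theta_{d+1}$ and $\theta_{2d+4}$ be automorphisms which do not commute, and let the others be trivial. Any three consecutive automorphisms commute. The commutation in Proposition~\ref{Ptwist}(c) can fail only for $i\in\{d,d+1\}$ and $k\in\{2d+3,2d+4\}$, and then $(i,k-i-2,n-k-1)\geq(d,d,d)$. Hence $Y$ satisfies (P2) and every instance of every complicial identity, except possibly for instances of (C9) of type at least $(d,d,d)$.

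However, (P4) fails for $i=d$ and $k=2d+3$. Take the $(n+2)$-simplex of $E_0$ with labels $u[p,q]=q-p$. Let $x,y,z,w$ lie over the faces omitting $\{i+2,k+3\}$, $\{i,k+3\}$, $\{i+2,k+1\}$ and $\{i,k+1\}$ respectively. Then \eqref{EH9} holds for all values of $\lambda$, and the coefficients of $\lambda(x)$ on the two sides are $\theta_{2d+4}\theta_{d+1}$ and $\theta_{d+1}\theta_{2d+4}$.
\end{example}

\begin{example}\label{Edeg}
Let $K$ be the nerve of the $2$-category with one object, one $1$-cell and the additive monoid $\N$ of $2$-cells. Then $K_2=\N$, with both pastings given by addition. The members of $K_3$ are the quadruples of faces $u=(u_0,u_1,u_2,u_3)$ with $u_0+u_2=u_1+u_3$; call this common value the \emph{weight} $|u|$. From \eqref{Eface},
\begin{equation}\label{Eweight}
|u\vee_iv|=|u|+|v|-u_i\geq\max(|u|,|v|).
\end{equation}

Define a $3$-truncated wedge set $T$ with one vertex, one edge and $T_2=\{0,1\}$. Its $3$-simplices are the members of $K_3$ of weight at most $1$, called \emph{light}, together with one \emph{heavy} simplex for each quadruple of faces in $\{0,1\}^4$. Degeneracies and wedges are as in $K$, except that $1\wedge_i1$ is the heavy simplex with faces $\d_i$, $\d_{i+1}$, $\d_{i+2}$ equal to $1$ and with remaining face $0$. The pasting of two triangles is thus their maximum. A pasting of light simplices is computed in $K$ if the result has weight at most $1$. Every other pasting of $3$-simplices is the heavy simplex with the faces prescribed by \eqref{Eface}. The face and unit laws are immediate.

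The law (P1) holds trivially, and for triangles both sides of (P3) are $\max(x,y,z,w)$. In dimension $3$ the two sides of (P3), or of (P4), therefore have the same faces, so they are equal if both are heavy. Suppose that one side is light. Then all its subexpressions are light, and it is computed in $K$. The hypotheses of the law hold in $K$ as well; for the last condition in \eqref{EH8} this is because $w\vee_{i+1}z'$ or $x'\vee_iw$ is computed in $K$. The other side has the same value in $K$, and by \eqref{Eweight} all its subexpressions have weight at most $1$. It therefore has that value in $T$.

By Proposition~\ref{Pcosk}, $\cosk T$ satisfies (P1), (P3) and (P4). It does not satisfy (P2), because $\e_2(1\vee_01)$ is light and $\e_21\vee_0\e_21$ is heavy.
\end{example}

\section{The equivalences}\label{S9}

The preceding results combine to give the strengthened form of Theorem~\ref{TSteiner}.

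\begin{theorem}\label{Tmain}
For a wedge set $X$ the following are equivalent.

\textup{(a)} $X$ is isomorphic to the nerve of an $\omega$-category.

\textup{(b)} $X$ satisfies \textup{(C8)} and \textup{(C9)}, and it satisfies \textup{(C7)} for edges.

\textup{(c)} $X$ satisfies the pasting laws \textup{(P1)--(P4)}.

\noindent The nerve functor is an equivalence from the category of $\omega$-categories to the category of these wedge sets. None of the four pasting laws follows from the other three.
\end{theorem}

\begin{proof}
Theorem~\ref{TSteiner} shows that (a) implies (b), and Proposition~\ref{PCtoP} shows that (b) implies (c). Proposition~\ref{Pall} and Theorem~\ref{TSteiner} show that (c) implies (a), and they give the equivalence of categories. In view of Proposition~\ref{PCtoP}, the independence of (P1), (P2), (P3) and (P4) is shown by Examples \ref{Emagma}, \ref{Edeg}, \ref{E8} and \ref{E9} respectively.
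\end{proof}

\begin{remark}
By Proposition~\ref{Ptest}, a simplicial map between nerves which preserves pastings must preserve wedges. The morphisms of $\omega$-categories are therefore exactly the simplicial maps preserving pastings.
\end{remark}

Next we determine all the ways of discarding instances from Steiner's list.

\begin{theorem}\label{Tclass}
Let $S$ be a set of instances of \textup{(C5)--(C9)}. The nerve functor is an equivalence from the category of $\omega$-categories to the category of wedge sets satisfying $S$ if and only if $S$ contains

\textup{(a)} at least one instance of \textup{(C7)};

\textup{(b)} for every $d$, an instance of \textup{(C8)} of type at least $(d,d)$;

\textup{(c)} for every $d$, an instance of \textup{(C9)} of type at least $(d,d,d)$.
\end{theorem}

\begin{proof}
If the three conditions hold, then by Proposition~\ref{Pmono} a wedge set satisfying $S$ satisfies condition (b) of Theorem~\ref{Tmain}. If (a) fails, then $E(M)$ satisfies $S$ for a non-associative $M$ (Example~\ref{Emagma}). If (b) or (c) fails for some $d$, then the wedge set of Example~\ref{E8} or Example~\ref{E9} satisfies $S$. Each of these three wedge sets violates a pasting law, so none is isomorphic to a nerve.
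\end{proof}

Finally, because the pasting laws for $n$-simplices can be stated without leaving dimension $n$, they give a finite presentation of $n$-categories. We do not claim that it is the shortest one for a fixed $n$.

\begin{theorem}\label{Ttrunc}
For $n\geq2$, the functor $C\mapsto\tr NC$ is an equivalence from the category of strict $n$-categories to the category of $n$-truncated wedge sets satisfying those cases of \textup{(P1)--(P4)} in which the two sides have dimension at most $n$.
\end{theorem}

\begin{proof}
Let $T$ be such a truncated wedge set. By Proposition~\ref{Pcosk} and Theorem~\ref{Tmain}, $\cosk T\cong NC$ for some $\omega$-category $C$. Let $C'$ be the largest $n$-category contained in $C$. Since $\Or_m$ is an $n$-category for $m\leq n$, we have $T\cong\tr NC\cong\tr NC'$. The functor is therefore essentially surjective.

Now let $C$ and $D$ be $n$-categories. Let $D^+$ be the $\omega$-category which agrees with $D$ up to dimension $n$, has exactly one $(n+1)$-cell for each ordered pair of parallel $n$-cells, and has only identities above that. The oriental $\Or_m$ has a presentation with one generator for each face of the $m$-simplex and with relations prescribing the sources and targets of the generators \cite[Theorem 4.4]{S13}. In defining a morphism $\Or_m\to D^+$ there is exactly one choice for the image of each generator of dimension greater than $n$. Hence $ND^+\cong\cosk\tr ND$ as simplicial sets, and also as wedge sets by the uniqueness in Proposition~\ref{Pcosk}. It follows that
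$$\Hom(C,D)\cong\Hom(C,D^+)\cong\Hom(NC,ND^+)\cong\Hom(\tr NC,\tr ND),$$
so the functor is fully faithful.
\end{proof}

\end{document}
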